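\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\lw}{\lambda_{\text{w}}}
\newcommand{\Ac}{A_{\text{c}}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\tech}{\xi_{\text{tech}}}
\newcommand{\Ktech}{K_{\text{tech}}}
\newcommand{\Edec}{E_{\text{dec}}}
\newcommand{\Pe}{P_{e}^{\text{blk}}}
\newcommand{\Pc}{P_{c}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}

\title{A Short Proof of the Energy Lower Bound\\ for VLSI Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Thompson's VLSI model, the energy charged to a computation is
proportional to its area times its running time. Blake and Kschischang
proved that fully parallel decoders of fixed rate for the binary erasure
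channel need energy $\Omega(n\sqrt{\log n})$ at block length $n$, provided
that their limiting block error probability is below $\half$. A short proof
of this theorem is given, directly from the circuit axioms. It consists of
one application of the pigeonhole principle and one count of the estimates
that a decoder can produce, and it uses no graph bisections. The proof
improves the constant by a factor of more than six, and it applies whenever
the block error probability is bounded away from $1$. The same two steps
give $\Omega(n\sqrt{\log n})$ for serial decoders with any number of pins,
where the earlier bound was $\Omega(n(\log n)^{1/5})$ under an additional
regularity assumption.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{oding} saves energy at the transmitter, but it spends
energy at the receiver. Rates near capacity call for long codes, so it
matters whether a long code can be decoded at a bounded cost per bit. In the
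circuit model of Thompson \cite{Thompson} it cannot. Blake and Kschischang
\cite[Theorem~1]{BK} showed that a fully parallel decoder whose limiting
block error probability is below $\half$ spends $\Omega(\sqrt{\log n})$
energy per decoded bit.

The study of area and time in coding circuits goes back to El Gamal
\emph{et al.} \cite{ElGamal}, who measured area by an enclosing rectangle.
Grover \emph{et al.} \cite{GGS} treated the area actually occupied by the
circuit. They divided a decoder by nested minimum bisections and considered
the event that all inputs of one part are erased. The proof in \cite{BK}
builds on this, adding the observation that different parts are erased
independently. Its geometric half quotes an inequality of \cite{GGS}, which
comes from applying Thompson's theorem on bisection width at every level of
the recursion. Its probabilistic half uses a guessing lemma for Markov
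chains, a convexity lemma, and two lemmas on limits and rounding. The sequel
\cite{BK2} shortens the probabilistic half but keeps the bisections, and its
bound per bit grows only if the error probability tends to zero.

The closest earlier argument to ours is that of Grover \cite{Friction}, in
the related information-friction model. It avoids bisections by sliding a
stencil of outer and inner squares over the circuit. The stencil is placed
so that many outputs fall in inner squares, a family of concentric cuts
prices the bits that reach them, and Fano's inequality shows that an erased
square receiving too few bits errs with probability at least $\frac19$. This
gives a bound per bit of order $\sqrt{\log(1/\Pe)}$ at block error
probability $\Pe$, with a smaller constant than the one in \cite{BK}. That
paper also gives a bound of order $\sqrt{\log n}$ for rates near capacity.
Square partitions were used earlier by Bravyi \emph{et al.}
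\cite[Appendix~A]{BPT} to bound the rate of codes with local constraints in
the plane. Choosing the cheapest translate of a partition is the shifting
technique of Hochbaum and Maass \cite{HM} and Baker \cite{Baker}.

We take the squares from these works, the erasure event from \cite{GGS}, and
the use of independence from \cite{BK}. Two changes make the proof short.
First, we shift the squares so that few \emph{wires} cross their borders.
This bounds the communication between squares directly by the energy, with
no bisections, inner squares or concentric cuts. Second, we fix the erasure
pattern and count the estimates that the whole decoder can still produce.
This handles all erased squares at once, with no guessing lemma or entropy,
and it raises the error threshold from $\half$ to $1$. None of our proofs
relies on an outside result.

Sections~\ref{sec:model} and~\ref{sec:channel} fix the circuit and channel
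models. Section~\ref{sec:lemmas} proves two lemmas, and
Section~\ref{sec:key} combines them, which completes the proof of the main
theorem. The remaining sections are further applications of the lemmas.
Section~\ref{sec:serial} treats serial decoders with a fixed number of
output pins, Section~\ref{sec:general} improves the bound of \cite{BK} for
an unrestricted number of pins, and Section~\ref{sec:consequences} treats
vanishing error probability.

\emph{Notation:} The symbols $O$, $o$ and $\Omega$ refer to $n\to\infty$,
with the rate, the channel and the technology held fixed. Logarithms are
natural, and $\mathbb{E}$ denotes expectation.

\section{VLSI Model}\label{sec:model}

\subsection{Description of Model}

We work in Thompson's model as it is used in \cite{BK}.

\begin{itemize}
\item A circuit is drawn on the square grid $\mathbb{Z}^2$. Its \emph{nodes}
(logic elements, wire junctions and pins) sit at distinct grid points. A
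\emph{wire} is a grid path joining two nodes. Wires may cross, but no two of
them use the same grid edge.

\item Every grid point occupied by a node or a wire contributes at least
$\lw^2$ to the area $\Ac$ of the circuit, where $\lw$ is the wire width. We
write $\Ab=\Ac/\lw^2$.

\item The circuit starts in a fixed state and runs for a fixed number $\tau$
of clock cycles. In each cycle, each wire carries one bit in each direction.

\item What a node sends and outputs is determined by its input symbol (if it
has one), the bits it has received so far, and its \emph{coins}. The coins
are random variables independent of the message and the channel, and they
allow nodes to compute random functions.

\item The energy of the computation is
$\Edec=\tech\Ac\tau=\tech\lw^2\Ab\tau$, where $\tech$ is a constant of the
technology.
\end{itemize}

\subsection{Discussion of Model}

Empty grid points cost nothing, and the layout may have any shape. There are
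at most $\Ab$ occupied points, each meets four grid edges, and an edge that
carries a wire has both ends occupied. Hence
\begin{equation}\label{eq:edges}
\text{at most $2\Ab$ grid edges carry a wire.}
\end{equation}
This is the only property of the area that the main theorem needs.

\section{Channel Model}\label{sec:channel}

A message, uniform on $\{0,1\}^k$, is encoded into $n$ bits. The rate is
$R=k/n$, with $0<R\le1$. The channel erases each of the $n$ bits with
probability $\epsilon\in(0,1)$, independently of the other bits and of the
message. A \emph{parallel decoder} is a circuit that is given the $n$
channel outputs at $n$ distinct input nodes and ends with a $k$-bit estimate
of the message at $k$ distinct output nodes. A node may play both roles. We
write $\Pe$ for the probability that the estimate differs from the message,
and $\Pc=1-\Pe$. We also put
\[
L=\frac{\log n}{\log(1/\epsilon)},
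\qquad\text{so that}\qquad \epsilon^{-L}=n .
\]

\section{Definitions and Main Lemmas}\label{sec:lemmas}

\begin{defn}
A \textsl{subcircuit} is any set of nodes. For a subcircuit with index $i$,
let $n_i$ and $k_i$ be its numbers of inputs and outputs, and let $f_i$ be
the number of wires with exactly one end in it. It receives $b_i=\tau f_i$
bits over these wires. It is \textsl{deficient} if $b_i<k_i$.
\end{defn}

A subcircuit can be simulated cycle by cycle from what enters it. Thus:
\begin{quote}
$(\ast)$\quad Once the coins are fixed, the outputs of subcircuit $i$ are a
function of its own inputs and of the $b_i$ bits it receives.
\end{quote}

\subsection{Bound on Bits Communicated}

\begin{lem}\label{lem:squares}
For every integer $s\ge1$, the nodes of a circuit can be partitioned into
subcircuits of at most $s^2$ nodes each, so that
$\sum_i b_i\le 4\Ab\tau/s$.
\end{lem}

\begin{IEEEproof}
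Label the grid edge from $(x,y)$ to $(x+1,y)$ with $x\bmod s$, and the edge
from $(x,y)$ to $(x,y+1)$ with $y\bmod s$. By (\ref{eq:edges}), some label
appears on at most $2\Ab/s$ of the edges that carry a wire. Deleting all
grid edges with this label splits the grid into squares of $s\times s$
points. Let the nodes in each square form a subcircuit. A wire with its ends
in different squares uses a deleted edge, and wires share no edges, so there
are at most $2\Ab/s$ such wires. Each contributes $2\tau$ to $\sum_i b_i$.
\end{IEEEproof}

\subsection{Bound on the Probability of Correct Decoding}

\begin{lem}\label{lem:count}
Suppose that a decoder with $\Pc>0$ contains $D$ disjoint deficient
subcircuits, each with at most $m$ inputs. Then
$D\le 2\epsilon^{-m}\log(1/\Pc)$.
\end{lem}

\begin{IEEEproof}
Condition on the coins and on the set of erased positions. The message is
still uniform, and the estimate is now a function of it. Let $Z$ be the
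number of the $D$ subcircuits that have no unerased input. By $(\ast)$, the
$k_i$ outputs of such a subcircuit take at most $2^{b_i}\le2^{k_i-1}$ joint
values as the message varies. The whole estimate therefore takes at most
$2^{k-Z}$ values, so at most $2^{k-Z}$ of the $2^k$ messages are decoded
correctly. Since disjoint subcircuits are erased independently, averaging
gives
\[
\Pc\le\mathbb{E}\bigl[2^{-Z}\bigr]
=\prod_{i=1}^{D}\Bigl(1-\frac{\epsilon^{n_i}}{2}\Bigr)
\le\exp\Bigl(-\frac{D\epsilon^{m}}{2}\Bigr).
\]
Taking logarithms proves the lemma.
\end{IEEEproof}

\section{Key Result: The Scaling Rule for Parallel Decoders}\label{sec:key}

A \emph{coding scheme} is a sequence of codes of one rate $R$ and increasing
block lengths $n$, each with a decoder. The last assertion of the following
theorem is Theorem~1 of \cite{BK}.

\begin{thm}\label{thm:main}
Consider a coding scheme with parallel decoders and
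$\limsup_{n\to\infty}\Pe<1$. For every $c\in(0,\frac14)$ and all
sufficiently large $n$,
\[
\Edec>c\,\tech\lw^2\,Rn\sqrt{\frac{\log n}{\log(1/\epsilon)}} .
\]
In particular, if $\lim_{n\to\infty}\Pe<\half$, then for all sufficiently
large $n$,
\[
\Edec>\Ktech\sqrt{\frac{\log_2 n}{\log_2(1/\epsilon)}}\,\frac{Rn}{2},
\qquad\text{where }\Ktech=\tech\lw^2\,\frac{\sqrt2-1}{4\sqrt2}.
\]
\end{thm}

\begin{IEEEproof}
Partition the decoder as in Lemma~\ref{lem:squares}, and let $D$ be the
number of deficient subcircuits. Each of these has at most $s^2$ inputs and
at most $s^2$ outputs, and every other subcircuit has $k_i\le b_i$. Hence
$k\le\sum_i b_i+s^2D$, and the two lemmas give
\begin{equation}\label{eq:key}
k\le\frac{4\Ab\tau}{s}+2s^2\epsilon^{-s^2}\log\frac{1}{\Pc}
\qquad\text{for every integer }s\ge1 .
\end{equation}
Fix $\theta$ with $4c<\theta<1$, and take $s=\lfloor\theta\sqrt L\rfloor$.
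For large $n$, $\Pc$ is bounded away from $0$, so the last term is
$O(Ln^{\theta^2})=o(k)$. Therefore
\[
\Ab\tau\ge\frac s4\bigl(k-o(k)\bigr)
=\Bigl(\frac\theta4-o(1)\Bigr)k\sqrt L ,
\]
which exceeds $ck\sqrt L$ for large $n$. Multiplying by $\tech\lw^2$ gives
the first assertion. The second is the case
$c=(\sqrt2-1)/(8\sqrt2)\approx0.037$.
\end{IEEEproof}

\begin{rem}
Bisections balance the outputs but leave the inputs of each part
uncontrolled, which is why \cite{BK} needs convexity. They also lead to a
bound on $\Ab\tau^2$, which must then be combined with $\Ab\ge n$. A square
limits inputs and outputs together, and the cost of its border is linear in
the area, so both steps disappear.
\end{rem}

\section{Serial Computation}\label{sec:serial}

In a \emph{serial decoder}, each channel output is handed, once, to a
prescribed node in a prescribed cycle. Each bit of the estimate is likewise
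read from a prescribed node in a prescribed cycle. A node handles at most
one input and one output per cycle. Storage now matters, and we assume that
a node carries at most $\mu$ bits from one cycle to the next, counting the
bits it has just received. Here $\mu\ge1$ is a fixed integer. The nodes of
\cite{BK} act only on four incoming bits and an input symbol, so they meet
this assumption. Following \cite{BK}, we call an interval of cycles an
\emph{epoch}.

\begin{defn}
A \textsl{piece} is a subcircuit together with an epoch. For piece $i$, let
$n_i$ and $k_i$ count the inputs and outputs of the subcircuit during the
epoch. Let $b_i$ count the bits that it receives over wires from other nodes
during the epoch, plus $\mu$ bits for each of its own nodes if the epoch
begins after the first cycle. The piece is \textsl{deficient} if $b_i<k_i$.
\end{defn}

The extra bits describe the state of the subcircuit when the epoch begins,
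so $(\ast)$ holds for pieces. The proof of Lemma~\ref{lem:count} used only
$(\ast)$ and the fact that no input or output is shared. That lemma
therefore holds for disjoint pieces as well.

\begin{thm}\label{thm:serial}
Consider a coding scheme with serial decoders, a fixed number $j$ of output
nodes, and $\limsup_{n\to\infty}\Pe<1$. Then
\[
\Edec\ge(1-o(1))\,\frac{\tech\lw^2R^2\,n\log n}{\mu j\log(1/\epsilon)} .
\]
\end{thm}

\begin{IEEEproof}
Regard the whole circuit as one subcircuit. Go through the cycles in order,
closing the current epoch as soon as it contains more than $\mu\Ab$ outputs.
Every closed epoch gives a deficient piece, at most one epoch is left open,
and no epoch contains more than $\mu\Ab+j$ outputs. Fix $\theta\in(0,1)$. At
most $n/(\theta L)$ epochs have more than $\theta L$ inputs. By
Lemma~\ref{lem:count} with $m=\theta L$, the other epochs number
$O(n^\theta)$. Hence
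\[
k\le(\mu\Ab+j)\Bigl(\frac{n}{\theta L}+O(n^\theta)\Bigr).
\]
As $\theta$ is arbitrary and $j$ is fixed, $\mu\Ab\ge(1-o(1))RL$.
Multiplying by $\tau\ge k/j$ gives the result.
\end{IEEEproof}

\begin{rem}
This division into epochs is essentially that of \cite[Theorem~2]{BK}. There
the whole circuit is taken to store $\Ab$ bits, which corresponds to $\mu=1$
above. The leading terms of the two bounds then agree. We do not reproduce
the explicit lower-order term stated there.
\end{rem}

\section{A General Case: Any Number of Pins}\label{sec:general}

When the number of output nodes may depend on $n$, Theorem~3 of \cite{BK}
gives $\Edec=\Omega(n(\log n)^{1/5})$. It assumes that the output nodes
share the work equally and produce their outputs in the same cycles. We can
drop this assumption and raise the exponent to $\half$ by giving each square
its own epochs.

\begin{thm}\label{thm:general}
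Every coding scheme with serial decoders and $\limsup_{n\to\infty}\Pe<1$
satisfies
\[
\Edec\ge\Bigl(\frac1{32}-o(1)\Bigr)\tech\lw^2\,Rn
\sqrt{\frac{R\log n}{\mu\log(1/\epsilon)}}
=\Omega\bigl(n\sqrt{\log n}\bigr).
\]
\end{thm}

\begin{IEEEproof}
Put $m=L/2$ and $s=\lfloor\sqrt{Rm/(8\mu)}\rfloor$, with $n$ large enough
that $s\ge1$. Partition the nodes by Lemma~\ref{lem:squares}, which concerns
only the layout. For each subcircuit separately, go through the cycles in
order, closing the current epoch as soon as the subcircuit has handled a
total of at least $m/2$ inputs and outputs in it. One cycle adds at most
$2s^2\le m/4$ to this total, so every piece has $n_i+k_i\le m$.

Over all subcircuits, at most $2(n+k)/m\le4n/m$ epochs are closed. So at
most $4n/m$ pieces begin after the first cycle, and each of them is charged
at most $\mu s^2$ bits of state. The bits received over wires total at most
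$4\Ab\tau/s$. Summing over all pieces,
\[
\sum_i b_i\le\frac{4\Ab\tau}{s}+\frac{4n}{m}\,\mu s^2
\le\frac{4\Ab\tau}{s}+\frac k2 .
\]
If $D$ pieces are deficient, then $k\le\sum_i b_i+mD$. Since
$\epsilon^{-m}=\sqrt n$, Lemma~\ref{lem:count} gives
$mD=O(L\sqrt n)=o(k)$. Thus $\Ab\tau\ge(\frac18-o(1))ks$, and
$s=(\frac14-o(1))\sqrt{RL/\mu}$ gives the stated bound.
\end{IEEEproof}

\section{Consequences}\label{sec:consequences}

Dividing by $k$ in Theorems~\ref{thm:main} and~\ref{thm:general} shows that
the energy per decoded bit is $\Omega(\sqrt{\log n})$ for parallel and
serial decoders alike. Applying the theorems to subsequences gives a strong
converse: if the energy per decoded bit is $o(\sqrt{\log n})$, then
$\Pe\to1$.

Inequality (\ref{eq:key}) holds at every block length, and it also yields
the $\sqrt{\log(1/\Pe)}$ growth found for decoders in \cite{GGS,BK2}.

\begin{cor}
If a coding scheme with parallel decoders has $\Pe\le\delta_n$, where
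$0<\delta_n\le\half$, then
\[
\Edec\ge\Bigl(\frac14-o(1)\Bigr)\tech\lw^2\,Rn
\sqrt{\frac{\log(n/\delta_n)}{\log(1/\epsilon)}} .
\]
\end{cor}

\begin{IEEEproof}
Put $N=n/\delta_n$ and fix $\theta\in(0,1)$. In (\ref{eq:key}), take
$s=\lfloor\theta\sqrt{\log N/\log(1/\epsilon)}\rfloor$. Since
$\log(1/\Pc)\le2\delta_n=2n/N$, the last term is
$O(nN^{\theta^2-1}\log N)=o(k)$. Hence $\Ab\tau\ge(\frac14-o(1))ks$, and
$\theta$ may be taken arbitrarily close to $1$.
\end{IEEEproof}

\section{Conclusion}

The bound of Blake and Kschischang follows from two facts. A circuit can be
cut into squares of side $s$ that exchange at most $4\Ab\tau/s$ bits. When
$s$ is a little below $\sqrt L$, a decoder that succeeds with probability
bounded away from zero must exchange about $k$ bits between those squares.
Cutting each square in time extends the argument to serial decoders.

We have proved only lower bounds. Blake \cite{Blake26} has recently
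constructed decoders that meet the bounds of \cite{BK2} up to factors
polylogarithmic in $n$. At constant error probability the whole bound per
bit is itself of that size, so neither that construction nor the present
paper determines the exact power of $\log n$.

\end{document}
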